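\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\He}{\mathcal{H}}

\begin{document}
\title{Pentagon Strips and Hyperbolic Heesch Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Maiti's theorems that every positive integer is the
Heesch number of a vertex type of regular polygons in the hyperbolic plane, and
also of a convex hyperbolic polygon. One explicit family of cyclic tuples serves
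for both theorems. Only the pentagons are constrained, and they line up in
strips. The length of the tuple is linear in the Heesch number instead of
quadratic.
\end{abstract}

\section{Introduction}\label{intro}

The domino problem asks whether a given finite set of tiles can tile the plane.
It is undecidable in the Euclidean plane by Berger~\cite{Berger}, and in the
hyperbolic plane $\HH$ by Kari~\cite{Kari} and Margenstern~\cite{Marg}. For a
narrower class of tiles, a natural first question is whether failure to tile
always shows up within a bounded number of layers. We consider two such classes
in $\HH$: regular polygons with a prescribed vertex type, and single convex
polygons.

\subsection{Homogeneous Tilings}

Let $\kk=[k_1,\dots,k_d]$ be a cyclic tuple of integers $k_i\ge3$, identified
with its reversal. The \emph{size} of a face is its number of sides. A
\emph{fan} of type $\kk$ consists of $d$ faces that meet edge-to-edge around a
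vertex and have sizes $k_1,\dots,k_d$ in this cyclic order. A tiling by regular
polygons is \emph{homogeneous} of type $\kk$ if it has such a fan at every
vertex. If $\sum_i(k_i-2)/k_i>2$, there is a unique side length $\ell$ for which
regular hyperbolic polygons of these sizes close up to a fan
\cite[Lemma~2.1]{DG}. We regard all faces as regular polygons of side $\ell$.

A \emph{$0$-layer patch} $X_0$ is a fan around a vertex $v_0$. A
\emph{$(j+1)$-layer patch} $X_{j+1}$ arises from a $j$-layer patch $X_j$ by
adding faces so as to complete a fan at each boundary vertex of $X_j$.

\subsection{The Heesch Problem}

\begin{definition}[Heesch Number of a Tuple]
$\He(\kk)$ is the supremum of the integers $r$ for which an $r$-layer patch of
type $\kk$ exists.
\end{definition}

\begin{definition}[Heesch Number of a Tile]
A polygon $T$ \emph{has $r$ coronas} if there are finite packings
$\{T\}=Y_0\subset Y_1\subset\dots\subset Y_r$ by congruent copies of $T$ such
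that, for $j<r$, every tile of $Y_{j+1}$ meets $Y_j$, and $Y_j$ lies in the
interior of $Y_{j+1}$. The copies need not meet edge-to-edge. $\He(T)$ is the
supremum of these $r$.
\end{definition}

Heesch's problem concerns the finite values that these numbers can take. It is
open for tiles in the Euclidean plane, while Ba\v{s}i\'c~\cite{Basic} has
recently shown that the values are unbounded in Euclidean $3$-space. In $\HH$,
Tarasov~\cite{Tarasov} realized every positive integer by a non-convex polygon.
Maiti~\cite{Maiti} then realized every $n\ge1$ by a cyclic tuple of length
$9n^2+25n$, which is his main theorem, and by a convex polygon. We prove both of
Maiti's results in slightly stronger forms.

\begin{theorem}\label{main}
For all integers $n\ge0$ and $d\ge 11n+20$ there is a cyclic tuple of length $d$
with Heesch number $n$. In particular, for $n\ge1$ there is one of length
$9n^2+25n$.
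\end{theorem}

\begin{theorem}\label{convex}
For every $n\ge1$ there is a convex polygon in $\HH$ with $11n+9$ sides and
Heesch number $n$. Its angles are rational multiples of $\pi$.
\end{theorem}

Some authors require patches to be discs, and patches of faces may be glued
abstractly or drawn in $\HH$. The theorems hold under each of these conventions.
The patches we construct are discs and can be drawn in $\HH$ without overlaps,
and the upper bounds assume neither property.

As in \cite{Tarasov} and \cite{Maiti}, the obstruction is a forced chain that
moves outwards one layer at a time and finally cannot be continued. Maiti's
chain runs through odd-sided faces of $n+1$ different sizes. His lower bound
needs an extension lemma for even-sided faces and a case analysis for odd-sided
ones, and his convex tile needs a second, larger tuple. Our chain consists of
pentagons alone. Every other entry of the tuple is repeated at least four times
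in a row, so that a face of any other size can be continued outwards by faces of
its own size. All the choices for the pentagons are then read from the two small
arrays \eqref{S0} and \eqref{Si}.

Several ingredients are borrowed. The growth of a disc by rings of faces follows
Datta and Gupta~\cite{DG}. Repeated entries are already used in \cite{Maiti},
where some entries are doubled. In passing to convex tiles we follow the plan of
\cite{Maiti}: dualize, use prime sizes to control the vertices, and add one last
corona that need not be edge-to-edge. We prove these steps here and use no
result of \cite{Maiti}.

\section{Preliminaries}\label{prelim}

In this section $\kk$ has length $d\ge5$ and all its entries are at least $5$. A
word \emph{appears} in $\kk$ if its letters are consecutive entries of $\kk$,
read in either direction.

\begin{definition}[Neighbors of a Face]
The \emph{neighbors} of a face are the faces across its edges. We list them by
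their sizes, in order. If $y,z$ are consecutive neighbors of a $k$-gon and there
is a fan at the vertex between them, then $y\,k\,z$ appears in $\kk$.
\end{definition}

\begin{definition}[Round Patch]
A patch is \emph{round} if it is a disc and each boundary vertex lies either on
one face, or on exactly two faces whose common edge joins it to an interior
vertex. Such an edge is a \emph{spoke}.
\end{definition}

\subsection{Adding a Layer}

The fan $X_0$ is round. Suppose that the boundary edges of a round patch are
labelled by entries of $\kk$. The \emph{word at a boundary vertex} consists of
the label of one boundary edge there, then the sizes of the one or two faces
there, in order, and then the label of the other boundary edge.

\begin{lemma}\label{layer}
Let $X_j$ be round and labelled so that the word at each boundary vertex appears
in $\kk$. Then $X_j$ extends to a round patch $X_{j+1}$ in which the new face on
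each edge of $\partial X_j$ has the size given by the label. The new faces form
a ring: each meets $X_j$ in a single vertex or a single edge, has two spokes,
and has its remaining edges on $\partial X_{j+1}$.
\end{lemma}

\begin{proof}
Attach a face of the prescribed size to each boundary edge. The three or four
faces now present at a vertex of $\partial X_j$ spell a word that appears in
$\kk$, so we can complete them to a fan by inserting further faces, at least one
since $d\ge5$. Glue consecutive new faces along the edges that leave
$\partial X_j$, and make no other identifications. This uses at most three edges
of each new face and leaves at least two free. Hence the new faces form an
annulus, and each of its outer vertices lies on one face or on two faces joined
by a spoke.
\end{proof}

\section{Cyclic Tuples with Prescribed Heesch Number}\label{tuples}

\subsection{The Tuple and Its Strips}

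Fix $n\ge0$ and $m\ge4$. Choose distinct primes $a,x_0,x_1,\dots,x_{2n}$ greater
than $5$, and put $x_{2n+1}=x_{2n}$. (Primality is needed only in
\S\ref{dual}.) Writing $y^t$ for $t$ consecutive entries $y$, let
\begin{equation}\label{tuple}
\kk=\big[\,a^m,5,5,a^4,\quad x_0^4,5,5,x_1^4,\quad 5,\quad
x_2^4,5,5,x_3^4,\quad 5,\ \dots,\ 5,\quad x_{2n}^4,5,5,x_{2n+1}^4\,\big].
\end{equation}
Its length is $d=(m+6)+10(n+1)+n=11n+16+m$, which takes every value
$d\ge11n+20$.

A \emph{block} is a maximal run of $5$'s in $\kk$ together with the entry on
each side of it. Up to reversal, the blocks are
\begin{equation}\label{blocks}
a\,5\,5\,a,\qquad x_{2i}\,5\,5\,x_{2i+1}\quad(0\le i\le n),\qquad
x_{2i-1}\,5\,x_{2i}\quad(1\le i\le n).
\end{equation}
We shall use two evident properties.
\begin{itemize}
\item[(P1)] The word $5\,5\,5$ does not appear, and a block $y\,5\,5\,z$ is
determined by $y$.
\item[(P2)] Let $y\ne5$ be an entry. Then $y\,y\,y$ appears. If $y\,z$ appears
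and $z\ne5$, then $y\,y\,z\,z$ appears. If $y\,5\,z$ appears, then so does
$y\,y\,5\,z$.
\end{itemize}

For $n\ge1$ we define rows of pentagons $S_0,\dots,S_n$ with labelled edges,
called \emph{strips} (see Figure~\ref{fig}). In the arrays below, each column is
a pentagon. The vertical bars are two of its edges, called \emph{rungs} and
labelled $5$. The column lists the labels of its other three edges, along the
top and along the bottom. The strip $S_0$ has $n$ pentagons on each side of its
middle rung:
\begin{equation}\label{S0}
\begin{array}{|c|c|c|c|c|c|c|c|}
a & a & \cdots & a & a & \cdots & a & a\\
x_1\,x_2 & x_3\,x_4 & \cdots & x_{2n-1}\,x_{2n} & x_{2n}\,x_{2n-1} & \cdots &
x_4\,x_3 & x_2\,x_1
\end{array}
\end{equation}
For $1\le i\le n$, the strip $S_i$ is infinite in both directions and repeats
the four pentagons
\begin{equation}\label{Si}
\begin{array}{|c|c|c|c|}
p & q\,r & s & r\,q\\
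q\,r & s & r\,q & p
\end{array}
\qquad\text{where }(p,q,r,s)=(x_{2i-2},\,x_{2i-1},\,x_{2i},\,x_{2i+1}).
\end{equation}
Two successive labels $y,z$ along the top or bottom of a strip give the word
$y\,5\,5\,z$ at their common vertex if a rung separates them, and $y\,5\,z$
otherwise. Comparison with \eqref{blocks} shows the following.
\begin{itemize}
\item[(P3)] All these words are blocks. The block $a\,5\,5\,a$ occurs at the
middle rung of $S_0$, and every other block occurs in an infinite strip.
\end{itemize}
The words at the four end vertices of $S_0$ are $a\,5\,5$ and $x_1\,5\,5$, which
also appear in $\kk$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.8cm,y=.8cm,font=\small]
\draw (0,0)--(1,-.5)--(2,0)--(3,-.5)--(4,0)--(5,-.5)--(6,0)--(7,-.5)--(8,0);
\draw (0,1.2)--(8,1.2);
\foreach \t in {0,2,4,6,8} {\draw[very thick] (\t,0)--(\t,1.2);}
\foreach \t in {1,3,5,7} {\node at (\t,1.5) {$a$};}
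\foreach \t/\k in {0.4/1,1.6/2,2.4/3,3.6/4,4.4/4,5.6/3,6.4/2,7.6/1}
  {\node at (\t,-.6) {$x_{\k}$};}
\begin{scope}[shift={(9.5,0)}]
\draw (0,0)--(1,-.5)--(2,0)--(4,0)--(5,-.5)--(6,0)--(8,0);
\draw (0,1.2)--(2,1.2)--(3,1.7)--(4,1.2)--(6,1.2)--(7,1.7)--(8,1.2);
\foreach \t in {0,2,4,6,8} {\draw[very thick] (\t,0)--(\t,1.2);}
\foreach \t/\h/\k in {1/1.5/p,2.4/1.75/q,3.6/1.75/r,5/1.5/s,6.4/1.75/r,%
7.6/1.75/q,0.4/-.55/q,1.6/-.55/r,3/-.3/s,4.4/-.55/r,5.6/-.55/q,7/-.3/p}
  {\node at (\t,\h) {$\k$};}
\end{scope}
\end{tikzpicture}
\caption{The strip $S_0$ for $n=2$, and one period of $S_i$. Rungs are bold.}
\label{fig}
\end{figure}

\subsection{Proof of Theorem~\ref{main}}

We first construct $n$ layers and then rule out one more.

\begin{proposition}\label{lower}
The tuple \eqref{tuple} has a round $n$-layer patch.
\end{proposition}

\begin{proof}
For $n=0$ take a fan, so let $n\ge1$. A \emph{chain} in a patch is a maximal set
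of pentagons connected through shared edges. We build round patches
$X_0,\dots,X_n$ by Lemma~\ref{layer}, maintaining the following for $j<n$.
\begin{itemize}
\item[$(*)$] Each chain of $X_j$ is identified with a segment of a strip, so
that each of its edges not on $\partial X_j$ is labelled by the size of the face
across it. A segment of $S_0$ reaches at most $j+1$ pentagons from the middle
rung on either side.
\end{itemize}
The chains of $X_0$ correspond to the blocks of the fan, and (P3) gives $(*)$.

\medskip\noindent\textbf{Adding a layer.}
Let $X_j$ satisfy $(*)$. Give each boundary edge of a pentagon its label from
the strip. Give each boundary edge of a $y$-gon, $y\ne5$, the label $y$. At a
boundary vertex that lies only on pentagons, the word is read from a strip, so
it appears in $\kk$. At any other boundary vertex the word is
\[
y\,y\,y,\qquad y\,y\,z\,z\ \ (z\ne5),\qquad\text{or}\qquad y\,y\,5\,z,
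\]
with $y\ne5$. In the second case $y\,z$ appears in the fan at the inner end of
the spoke. In the third case $y\,5\,z$ is read from a strip, by $(*)$. So the
word appears by (P2), and Lemma~\ref{layer} gives $X_{j+1}$.

\medskip\noindent\textbf{Following the strips.}
Suppose that $j+1<n$. We verify $(*)$ for $X_{j+1}$. It holds along the edges of
$\partial X_j$ by construction, so it remains to treat the new pentagons.

A new pentagon that meets $X_j$ in an edge is attached to an end rung of a
chain, because no other boundary edge has label $5$. Identify it with the next
pentagon of the strip, which exists even in $S_0$ since $j+2\le n$. At each end
of the rung, the fan and the strip both show a block $y\,5\,5\,z$. They have the
same $y$, and hence the same $z$ by (P1). Thus the two spokes of the new
pentagon are correctly labelled, and neither borders another pentagon.

Every other new pentagon meets $X_j$ in a single vertex $v$, and belongs to a
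block of the fan at $v$. By the previous paragraph, the one or two pentagons of
this block meet $X_j$ only in $v$. All their edges not containing $v$ lie on
$\partial X_{j+1}$. They therefore form a new chain, which we place in a strip
by (P3), as we did for $X_0$.
\end{proof}

\begin{proposition}\label{upper}
For the tuple \eqref{tuple}, there are no collections
$X_0\subset\dots\subset X_{n+1}$ of non-overlapping faces such that $X_0$ is a
fan and, for $j\le n$, every vertex of $X_j$ has a fan in $X_{j+1}$.
\end{proposition}

\begin{proof}
Suppose that there are. The block $a\,5\,5\,a$ of $X_0$ gives two pentagons with
a common edge. The block at the other end of this edge is $a\,5\,5\,a$ or some
$x_{2i}\,5\,5\,x_{2i+1}$. So one of the two pentagons has three consecutive
neighbors
\begin{equation}\label{forced}
a,\ 5,\ y\qquad\text{with }y\in\{a,x_0,x_2,\dots,x_{2n}\}.
\end{equation}

Let $P$ be any pentagon of $X_j$, $j\le n$, that satisfies \eqref{forced}, and
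let $a,5,y,z,w$ be its five neighbors in cyclic order. Since $w\,5\,a$ appears,
$w=5$. Since $z\,5\,w$ appears, $z\ne5$. Hence $y\,5\,z$ is a block, and
\eqref{blocks} gives
\[
y=x_{2i},\qquad z=x_{2i-1}\qquad\text{for some } i\ge1.
\]
Let $P'\in X_{j+1}$ be the pentagon in position $w$. By (P1), the blocks at the
ends of the edge between $P$ and $P'$ are $a\,5\,5\,a$ and
$x_{2i-1}\,5\,5\,x_{2i-2}$. So $P'$ satisfies \eqref{forced} with $y=x_{2i-2}$.

Applying this step for $j=0,1,\dots,n$ produces $n+1$ strictly decreasing
indices $i$ in $\{1,\dots,n\}$, which is impossible.
\end{proof}

The two propositions give $\He(\kk)=n$. Since $9n^2+25n\ge11n+20$ for $n\ge1$,
Theorem~\ref{main} follows.\qed

\subsection{Convex Monotiles by Duality}\label{dual}

Let $\kk$ be the tuple \eqref{tuple}. The segments from the center of a regular
$p$-gon of side $\ell$ to the midpoints of its edges cut it into $p$ congruent
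\emph{kites}, one at each vertex. Let $Q$ be the union of the $d$ kites at the
central vertex of a fan, and call that vertex the \emph{center} of $Q$. The
kites have right angles at the midpoints, so $Q$ is a $d$-gon whose corners are
the centers of the faces of the fan. Its angles are $2\pi/k_i\le2\pi/5$. Hence
$Q$ is convex, and its area is at least $3\pi d/5-2\pi>\pi$.

\begin{proof}[Proof of Theorem~\ref{convex}]
We show that $\He(Q)=n+1$ for every $n\ge0$. Taking $m=4$ and replacing $n$ by
$n-1$ then gives the theorem.

\medskip\noindent\textbf{Upper bound.}
Suppose that $Q$ has $n+2$ coronas, and let $u$ be a corner of a tile of
$Y_{n+1}$. Each tile containing $u$ has angle $2\pi/p$ there for some prime $p$,
where $p=2$ if $u$ is interior to one of its sides. The angles sum to $2\pi$, so
the reciprocals of these primes sum to $1$. Suppose that $p$ occurs $c\ge1$
times. Multiplying the sum by the product of the other primes shows that $p$
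divides $c$. Hence $c=p$ and no other prime occurs. Moreover $p\neq2$, since $u$
is a corner of some tile.

The $p$ kites at $u$ therefore form a regular $p$-gon $F_u$ of side $\ell$,
whose vertices are the centers of the tiles at $u$. Distinct faces $F_u$ consist
of distinct kites, so they do not overlap. The faces at the corners of one tile
form a fan of type $\kk$ around its center. For $j\le n+1$, let $X_j$ consist of
the faces $F_u$ for which $u$ is a corner of a tile of $Y_j$. Then $X_0$ is a
fan. For $j\le n$, each vertex of $X_j$ is the center of a tile that meets
$Y_j$. This tile belongs to $Y_{j+1}$, so the vertex has a fan in $X_{j+1}$.
This contradicts Proposition~\ref{upper}.

\medskip\noindent\textbf{Lower bound.}
Take the patch $X_n$ of Proposition~\ref{lower}, glued abstractly from regular
polygons of side $\ell$. The kites at each interior vertex form a copy of $Q$.
Let $Y_0$ be the copy at $v_0$, and for $1\le j\le n$ let $Y_j$ consist of the
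copies at the vertices of $X_{j-1}$. Then $Y_j$ is the disc bounded by the
polygon through the centers of the outermost ring of faces of $X_j$. Every tile
of $Y_j$ shares a corner with $Y_{j-1}$, and
$Y_{j-1}\subset\operatorname{int}X_{j-1}\subset Y_j$. This gives $n$ coronas.

To form the last corona, attach to each side $e$ of $Y_n$ the mirror image $Q_e$
of the tile inside it. A corner $u$ of $Y_n$ is the center of a $p$-gon with one
or two interior vertices, so it now carries at most four angles, each equal to
$2\pi/p$. Since $p\ge5$, the remaining gap is a positive multiple of $2\pi/p$.
Fill it with corners of angle $2\pi/p$ of further copies of $Q$, without regard
to side lengths. Each new tile is attached along an arc, so the result $Y_{n+1}$
is a disc, and it contains $Y_n$ in its interior.

It remains to place $Y_{n+1}$ in $\HH$ without overlaps. Extend the two sides of
$Q_e$ adjacent to $e$ to rays starting at the ends of $e$. These rays are
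disjoint, for otherwise $Q_e$ would lie in a triangle and have area less than
$\pi$. Together with $e$ they bound an unbounded region $H_e\supset Q_e$. By
convexity, the tiles filling the gap at $u$ lie in an infinite sector $W_u$
whose angle is that of the gap. Glue $Y_n$ and all the $H_e$ and $W_u$ along
these sides and rays. We obtain a simply connected hyperbolic surface
$\Sigma\supset Y_{n+1}$ with no boundary and no cone points. Its developing map
$\Sigma\to\HH$ is a local isometry. It is proper, because it carries each of
finitely many pieces (the tiles of $Y_n$, the $H_e$ and the $W_u$) congruently
onto a closed set. So it is a covering of $\HH$, and hence a bijection. Thus $Q$
has $n+1$ coronas.
\end{proof}

Each face of $X_n$ is the union of the kites at a corner of a tile of $Y_n$. The
last step therefore also draws the patch of Proposition~\ref{lower} in $\HH$
without overlaps, as claimed in \S\ref{intro}.

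\end{document}
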